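# The itineraries of hopping discrete breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the motion of breathers in periodic chains of quadratic-quartic springs with an odd number $N\ge5$ of atoms. We prove that hopping chaos, previously seen as a long transient in simulations of five atoms, occurs at every sufficiently small energy and can last forever. For $N\ge9$, any doubly infinite sequence of the instructions "left," "right" and "wait" is carried out by an exact solution, at nearly regular intervals, while phonons hold an arbitrarily small share of the energy. For $N=5$ and $7$, any sequence of left and right hops is carried out. We compute the six-wave interaction of three standing waves in closed form, use it to build a pinning potential and a clock from weak phonons, and join the hops by minimizing the action.

---

Stationary breathers of anharmonic lattices have a well developed theory [1,2], but their motion is known mostly from simulation. Flach and Willis proposed that a separatrix divides pinned breathers from moving ones [3]. Houle displayed this separatrix in a ring of five atoms, and near it he found breathers that wander erratically for thousands of oscillations [4]. He called this *hopping chaos* and, having seen such breathers decay, regarded it as an intermediate-term behavior. Erratic breathers have since been observed in long chains [5], and breather motion has been described by approximate effective Hamiltonians [6]. The rigorous results known to us for this chain concern other motions, such as travelling breathers with small tails [7], quasiperiodic tori [8,9], and the direction-reversing waves of the normal form of an even ring [10]; see [11] for a survey. Energy has been steered along prescribed paths in lattices of pendula, but with couplings designed for that purpose [12,13]. In this paper we prove that every odd ring of at least five quadratic-quartic springs has breathers that hop along any prescribed itinerary for all time. We choose only the initial condition.

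Our system is

$$H=\sum_{j=1}^N\Big(\frac{p_j^2}{2}+\frac{r_j^2}{2}+\frac{r_j^4}{4}\Big),\qquad r_j=q_{j+1}-q_j,\qquad N=2n+1\ge5, \tag{1}$$

with periodic boundary conditions and $\sum q_j=\sum p_j=0$. Any positive mass and spring constants can be scaled to these values.

An odd ring has no energy threshold for breathers [4]. As the energy $E$ tends to zero, its odd and even breathers approach the band-edge standing waves

$$(q_j,p_j)=\frac{2\sqrt E}{\omega\sqrt N}\,(-1)^j\cos\frac{\pi(j-X)}{N}\,(\cos\varphi,\,-\omega\sin\varphi),\qquad \omega=2\cos\frac{\pi}{2N}, \tag{2}$$

with $X$ an integer and a half-integer respectively. For any real $X$, let $\mathcal B(E,X)$ be the circle (2) traced by $\varphi$. Its energy density has one hump at $X$ and a node on the opposite side of the ring.

We locate a breather with the quantity introduced in [4],

$$h=\sum_j\frac{p_j^2}{2}e^{2\pi ij/N}+\sum_j\Big(\frac{r_j^2}{2}+\frac{r_j^4}{4}\Big)e^{2\pi i(j+1/2)/N}.$$

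On $\mathcal B(E,X)$ it equals $\frac E2e^{2\pi iX/N}+O(E^2)$. We therefore define the position of a solution as $X(t)=\frac{N}{2\pi}\operatorname{Arg}h$, followed continuously in time.

**Theorem.** *Let the allowed steps be $\{-1,0,1\}$ if $N\ge9$, $\{-1,1\}$ if $N=7$, and $\{-2,1\}$ if $N=5$. There is an offset $x_*\in\{0,\frac12\}$, and for each $\varepsilon>0$ there are $E_0,\tau>0$, with the following property. Let $0<E<E_0$, and let $(x_\ell)_{\ell\in\mathbb Z}$ be any sequence in $x_*+\mathbb Z$ whose successive differences are allowed steps. Then (1) has a solution of energy $E$, and there are times $t_\ell$, such that:*

*(a) At every time $t$ the state is within $\varepsilon\sqrt E$ of $\mathcal B(E,X(t))$.*

*(b) $|X(t_\ell)-x_\ell|\le\varepsilon$ and $|E^{3/2}(t_{\ell+1}-t_\ell)-\tau|\le\varepsilon\tau$.*

*(c) During all but a fraction $\varepsilon$ of $[t_\ell,t_{\ell+1}]$, the position is within $\varepsilon$ of $x_\ell$ or $x_{\ell+1}$. Throughout this interval it is within $\varepsilon$ of the segment joining them if $N\ge9$, and within $\frac12$ of it if $N=5$ or $7$.*

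*If the steps repeat periodically, the solution can be chosen periodic.*

Thus at a single energy there are breathers that drift either way, breathers that shuttle aperiodically in a bounded range, and breathers that trace any given sample path of a random walk with these steps. None of them decays.

We begin the proof with the normal form. Label the modes by $m=\pm1,\dots,\pm n$ modulo $N$, with wavenumbers and frequencies

$$\kappa_m=2\pi m(n+1)/N,\qquad \omega_m=2|\sin(\kappa_m/2)|.$$

Then $2\kappa_m\equiv2\pi m/N$, and $m=\pm1$ is the band-edge pair. There are complex canonical coordinates, obeying $\dot z_m=-i\,\partial H/\partial\bar z_m$, in which

$$r_j=N^{-1/2}\sum_m\sqrt{\omega_m/2}\,(z_m+\bar z_{-m})e^{i\kappa_mj},\qquad H=S+H_4,\qquad S=\sum_m\omega_m|z_m|^2 .$$

We call $z_m$ and $\bar z_{-m}$ the two *legs* of $m$. They have wavenumber $\kappa_m$ and frequencies $\pm\omega_m$.

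A canonical change $z\mapsto z+O(|z|^3)$ brings $H$ to Birkhoff normal form $S+Z_4+Z_6+O(|z|^8)$. In each monomial of $Z_4$ and $Z_6$ the frequencies sum to zero, and the wavenumbers sum to zero modulo $2\pi$. For odd $N$ it is known (Theorem 10.1 of [8]; see also [9]) that

$$Z_4=\frac{3}{4N}S^2-\frac{3}{8N}\sum_m\omega_m^2|z_m|^4 . \tag{3}$$

This does not depend on where a standing wave sits, so we must go to degree six. Call $(m_1,m_2,m_3)$ a *triple* if $m_1+m_2+m_3\equiv0\pmod N$. The associated six-wave resonances are known [14]. We need to know that their coefficients do not vanish.

**Lemma 1.** *For a triple, the coefficient of $\prod_{c=1}^3z_{m_c}\bar z_{-m_c}$ in $Z_6$ is real. It is nonzero unless $3m_c\equiv0\pmod N$ for all three labels.*

*Proof.* Let $H_4^{(\nu)}$ be the part of $H_4$ with frequency $\nu$. Second-order averaging gives

$$Z_6=-\sum_m\sum_{\nu\ne0}\nu^{-1}\big|\partial H_4^{(\nu)}/\partial z_m\big|^2 .$$

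Let $f_{m,\nu}$ be the part of $N^{-1/2}\sum_jr_j^3e^{-i\kappa_mj}$ with frequency $\nu$. Then $\partial H_4^{(\nu)}/\partial z_m=\sqrt{\omega_m/2}\,\overline{f_{m,\omega_m-\nu}}$ and $\overline{f_{m,\nu}}=f_{-m,-\nu}$. Pairing $(m,\nu)$ with $(-m,-\nu)$ yields

$$Z_6=-\frac12\sum_{m,\nu}\Gamma_{m,\nu}|f_{m,\nu}|^2,\qquad \Gamma_{m,\nu}=\frac{\omega_m^2}{\omega_m^2-\nu^2},$$

with $\Gamma_{m,\nu}=\frac14$ when $\nu=\pm\omega_m$. The required coefficient is therefore a negative multiple of $T$, the sum of $\Gamma$ over the ten ways to split the six legs into two sets of three. Repeated labels change only the positive combinatorial factor.

Write the wavenumbers as real numbers $\kappa_1,\kappa_2,\kappa_3$ with sum zero. Four splittings put one leg of each label on each side. They have wavenumber zero and contribute nothing, since there is no mode $m=0$.

In the other six splittings, with $\{a,b,c\}=\{1,2,3\}$, both legs of $a$ go with one leg of $c$. The wavenumber is $\kappa_a-\kappa_b$ and the frequency is $\pm2\sin(\kappa_c/2)$, so

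$$\Gamma=-\frac{\sin^2\frac12(\kappa_a-\kappa_b)}{\sin\kappa_a\sin\kappa_b}.$$

The denominator is nonzero because $N$ is odd. Each $c$ occurs twice. Now use

$$\sum_c\sin\kappa_c\cos(\kappa_a-\kappa_b)=-\sum_c\sin2\kappa_c=4\prod_c\sin\kappa_c,\qquad \sum_c\sin\kappa_c=-4\prod_c\sin\frac{\kappa_c}{2}.$$

These give

$$T=4+\frac{1}{2\prod_c\cos(\kappa_c/2)}=\frac{|1+e^{i\kappa_1}+e^{-i\kappa_2}|^2}{2\prod_c\cos(\kappa_c/2)} . \tag{4}$$

The numerator vanishes only if its three terms are the three cube roots of unity. ∎

The exception is as it should be, since the three-atom ring is rotationally symmetric and integrable.

We now reduce the dynamics near a breather to a mechanical system for the positions of the standing waves. Replace $H$ by $\tilde H=H-3H^2/4N$. At small energy this has the same orbits, traversed at relative speed $1+O(E)$. The replacement cancels the $S^2$ term of (3), and in degree six it changes only terms that depend on the $|z_m|^2$.

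For $m=1,\dots,n$ introduce conjugate pairs $(\vartheta_m,J_m)$ and $(\psi_m,P_m)$ by

$$z_{\pm m}=\sqrt{J_m/2\pm P_m}\;e^{-i(\vartheta_m\pm\psi_m/2)},\qquad \vartheta\in\mathbb T^n,\quad\psi\in\mathbb R^n,$$

and put $\psi_{-m}=-\psi_m$. When only the band-edge pair is excited and $P_1=0$, these variables describe a wave (2) centered at

$$\tilde X=\tfrac12+N\psi_1/2\pi . \tag{5}$$

Fix positive weights $a_1=1,a_2,\dots,a_n$, and for small $\gamma$ set

$$J_m=\gamma a_m-\gamma^{3/2}u_m,\qquad P_m=-\gamma^{3/2}v_m,\qquad s=\gamma^{3/2}t .$$

Let $\tilde H_\gamma$ be the value at $u=v=0$ of the angle-independent terms of $\tilde H$ through degree six. The new Hamiltonian is

$$\frac{\tilde H_\gamma-\tilde H}{\gamma^3}=\Omega\cdot u+\sum_m\Big(\frac{u_m^2}{8\mu_m}+\frac{v_m^2}{2\mu_m}\Big)-Z(\psi,\vartheta)+O(\gamma^{1/2}),$$

where

$$\mu_m=\frac{2N}{3\omega_m^2},\qquad \Omega_m=\gamma^{-3/2}\omega_m-\frac{3}{8N}\gamma^{-1/2}\omega_m^2a_m .$$

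Here $Z$ is the angle-dependent part of $Z_6$ at $J=a$, $P=0$. The error estimate holds in $C^2$ on bounded sets of $(u,v)$.

A monomial independent of $\vartheta$ is a product of three factors $z_m\bar z_{\pm m}$. By the wavenumber condition, it depends on $\psi$ only if it belongs to a triple. The average of $Z$ over $\vartheta$ is thus

$$V(\psi)=\sum_{\text{triples}}c_{m_1m_2m_3}\,a_{|m_1|}a_{|m_2|}a_{|m_3|}\cos(\psi_{m_1}+\psi_{m_2}+\psi_{m_3}). \tag{6}$$

Triples are counted up to order and overall sign, and Lemma 1 tells us which coefficients are nonzero.

Any remaining term of $Z$ contains $e^{il\cdot\vartheta}$ with $l\ne0$ and $\sum l_m\omega_m=0$. We require $\sum l_m\omega_m^2a_m\ne0$ for these finitely many $l$. This excludes finitely many hyperplanes of weights $(a_2,\dots,a_n)$, and it makes $|\Omega\cdot l|$ of order $\gamma^{-1/2}$. The equation $\Omega\cdot\partial_\vartheta\chi=Z-V$ then has a solution $\chi=O(\gamma^{1/2})$, and the canonical shift $(u,v)\mapsto(u+\partial_\vartheta\chi,\,v+\partial_\psi\chi)$ removes these terms.

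Subtracting a constant $c_0$, to be chosen below, we arrive at

$$\mathcal H=\Omega\cdot u+\sum_m\Big(\frac{u_m^2}{8\mu_m}+\frac{v_m^2}{2\mu_m}\Big)-U(\psi)+f,\qquad U=V+c_0,\quad f=O(\gamma^{1/2}). \tag{7}$$

The level $\mathcal H=0$ has energy $E(\gamma)=\gamma\sum_{m\ge1}\omega_ma_m+O(\gamma^2)$. This is continuous in $\gamma$, so it takes every small positive value. Without $f$, the positions $\psi$ obey the Lagrangian

$$L_0=\tfrac12\sum_m\mu_m\dot\psi_m^2+U(\psi).$$

The weights are at our disposal, and we use them to sort the terms of (6) by strength. The strongest terms, the *locks*, tie the nodes of some phonons to the breather. Next comes a *pendulum*, and then a weak term that we call the *clock*. For a large parameter $\lambda$ we choose as follows.

| $N$ | Weights | Locks | Pendulum | Clock |
|---|---|---|---|---|
| $5$ | $a_2=\lambda^{-1}$ | none | $(1,1,-2)$ | $(1,2,2)$ |
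| $7$ | $a_2=\lambda^{-2}$, $a_3=\lambda^{-3}$ | $(1,1,-2)$ | $(1,2,-3)$ | $(1,3,3)$ |
| $9$ | $a_2=\lambda^{-1}$, $a_3=\lambda^{-8}$, $a_4=\lambda^{-4}$ | $(1,1,-2)$, $(2,2,-4)$ | $(1,4,4)$ | $(1,2,-3)$ |
| $\ge11$ | $a_m=b_m\lambda^{-2}$ for $1<m<n$, $a_n=\lambda^{-5}$ | $(1,m,-m-1)$ for $1\le m\le n-2$ | all triples with $1<\lvert m_c\rvert<n$ | $(1,n-1,-n)$ |

Each individually named triple has a nonzero coefficient by Lemma 1. Relative to the clock, the locks have amplitude at least of order $\lambda^3$, and the pendulum terms have amplitude of order $\lambda$.

All other terms are $O(1/\lambda)$ relative to the clock. There are none for $N=5$. For $N=7$ there is only $(2,2,3)$, and for $N=9$ there are $(1,3,-4)$, $(2,3,4)$ and $(3,3,3)$. For $N\ge11$ they are the remaining triples containing $\pm n$.

For $N\ge11$ we must also check that the pendulum terms do not cancel. At the minima of the locks, $\psi_m-m\psi_1$ is a fixed multiple of $\pi$ modulo $2\pi$ for each $m<n$. The pendulum terms then add up to a constant plus a multiple of $\cos N\psi_1$. This multiple is a cubic polynomial in the $b_m$, in which different triples with sum $N$ give different monomials. The triple $(3,n-1,n-1)$ contributes, by Lemma 1. We fix positive $b_m$ at which the polynomial is nonzero. In every case we then perturb the weights slightly to avoid the excluded hyperplanes.

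Let $\alpha=(\alpha_1,\dots,\alpha_{n-2})$, $\xi_0$ and $\beta$ be the angles of the locks, the pendulum and the clock. Each is shifted by $0$ or $\pi$ so that its term is least at zero. For $N\ge11$, $\xi_0$ is $N\psi_1$ shifted in this way. These $n$ angles are independent affine coordinates on $\mathbb R^n$.

Rescale $s,u,v$ by a constant so that the clock has unit amplitude. For any given $\eta\in(0,1]$ we can choose $c_0$ so that

$$U=\Lambda(\alpha)+A(1-\cos\xi_0)+\eta+1-\cos\beta+R,\qquad \Lambda=\sum_iA_i(1-\cos\alpha_i), \tag{8}$$

where $A$ is of order $\lambda$, $A_i\ge c\lambda^3$, and

$$|R|\le CA\operatorname{dist}(\alpha,2\pi\mathbb Z^{n-2})+O(1/\lambda)\le\Lambda/4+o(1).$$

Here and below, $o(1)$ refers to $\lambda\to\infty$. In particular, $U\ge(\Lambda+\eta)/2$ everywhere for large $\lambda$.

Completing squares, first in $\dot\beta$ and then in $\dot\xi_0$, gives coordinates $(y,\xi,\alpha)$ independent of $\lambda$ with

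$$\sum_m\mu_m\dot\psi_m^2=M\dot y^2+\mu\dot\xi^2+Q(\dot\alpha),$$

where $Q$ is positive definite. Up to terms linear in $\alpha$, we have $\xi_0=\xi$ and $\beta=2\pi y+\delta\xi$ for a constant $\delta$. For $|\alpha|\le1$, dropping those linear terms costs at most $CA|\alpha|\le\Lambda/4+o(1)$. Hence

$$|U-F-w-\Lambda|\le\Lambda/2+o(1),\qquad F=A(1-\cos\xi),\quad w=\eta+1-\cos(2\pi y+\delta\xi). \tag{9}$$

We need $\delta$ and the position (5) on the plane $\alpha=0$. Suppose first that $N\ge9$, and let $m_0=3$ if $N=9$ and $m_0=n$ otherwise. Up to constants, $\psi_m=m\psi_1$ for $m\ne m_0$, $\xi=N\psi_1$, and $\beta=m_0\psi_1-\psi_{m_0}$. Thus $2\pi y=-\psi_{m_0}$ up to a constant, and

$$\delta=m_0/N,\qquad \tilde X=x_*+\xi/2\pi . \tag{10}$$

For $N=5$ or $7$ we have instead, up to constants, $\psi_m=m\psi_1$ for $m<n$, $\psi_n=n\psi_1-\xi$, and $\beta=N\psi_1-2\xi$. Completing the square gives

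$$\delta=D-2,\qquad \tilde X=x_*+y+D\xi/2\pi,\qquad D=\frac{Nn\mu_n}{\sum_{m=1}^nm^2\mu_m}. \tag{11}$$

For $N=5$, the inequality $\mu_2>\mu_1$ gives $2<D<\frac52$. For $N=7$, we have $\mu_1<\mu_3$ and $\mu_2/\mu_3=4\cos^2(\pi/7)\in(3,4)$, so $\frac12<D<1$. In all cases $x_*$ is a multiple of $\frac12$, and only its value modulo 1 matters.

A *rest point* is a point with $\alpha=0$ and $\xi,\beta\in2\pi\mathbb Z$. There $\tilde X\in x_*+\mathbb Z$. A *move* $(k,\rho)$ passes from one rest point to another by lowering $\xi$ by $2\pi k$ and raising $y$ by $\rho$, where $\rho\equiv k\delta\pmod1$. By (10) and (11), the allowed steps are produced by the following moves:

- For $N\ge9$, the moves $(1,\delta)$, $(0,1)$, $(-1,1-\delta)$ give the steps $-1,0,1$.
- For $N=7$, the moves $(2,2D-1)$, $(0,1)$ give the steps $-1,1$.
- For $N=5$, the moves $(1,D-2)$, $(0,1)$ give the steps $-2,1$.

The clock coordinate $y$ advances in every move, whichever way the breather goes.

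Place the first rest point of a move at $y=\xi=0$. For integers $i$ between $0$ and $k$ inclusive, define

$$w_i(y)=\eta+1-\cos2\pi(y-i\delta),\qquad W=\min_iw_i,\qquad g=\sqrt{2W/M}.$$

For small $r>0$ and $-2r\le y\le\rho+2r$, we claim that

$$W(y)=\eta+1-\cos\big(2\pi\min(|y|,|y-\rho|)\big), \tag{12}$$

and that the minimum is attained only by $i=0$ when $y<\rho/2$, and only by $i=k$ when $y>\rho/2$.

This is clear for $k=0$. For $k\ne0$ we have $\rho<1$. On $[0,\rho]$, the distance from $y-i\delta$ to the integers is $\min(y,1-y)$ for $i=0$ and $\min(\rho-y,1-\rho+y)$ for $i=k$. The only intermediate case is $i=1$ for $N=7$. There the distance is $\min(D-y,1-D+y)$, which exceeds $\min(y,\rho-y)$ because $\rho<D<1$. Continuity extends the claim slightly beyond the ends.

Fix such an $r$, smaller than every $\rho/4$. Around each rest point $(y_*,\xi_*,0)$ place the *gate*

$$|y-y_*|\le r,\qquad|\xi-\xi_*|\le A^{-1/2},\qquad|\alpha_i|\le A_i^{-1/2}.$$

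Let $d$ be the least action $\int L_0\,ds$ between two points, over paths of any duration. We call a path *tight* if its action exceeds the value of $d$ between its own ends by at most $1/\lambda$.

**Lemma 2.** *Fix $\eta$ and $r$. As $\lambda\to\infty$, the following hold uniformly over tight paths from the first gate of a move to the second.*

*(i) The duration is bounded, $\alpha=o(1)$, and $y$ stays within $o(1)$ of the solution of $\dot y=g(y)$ with the same initial value.*

*(ii) The angle $\xi$ is monotone up to $o(1)$. For each fixed $\iota>0$, it equals $o(1)$ while $y\le\rho/2-\iota$, and $-2\pi k+o(1)$ while $y\ge\rho/2+\iota$.*

*(iii) $\int(\min(F,1)+\Lambda)\,ds=o(1)$.*

*Proof.* Put $\Phi(\xi)=\int_0^\xi\sqrt{2\mu(F-4)_+}\,d\xi$, and let $y_0,y_1$ be the end values of $y$. We first show that

$$d\le|k|\Phi(2\pi)+\int_{y_0}^{y_1}Mg\,dy+o(1). \tag{13}$$

In a gate $U=O(1)$. Each end can therefore be joined to the line $\xi=\xi_*$, $\alpha=0$ at fixed $y$, in time $A^{-1/2}$ and at cost $o(1)$. Keep $\alpha=0$ and follow $\dot y=g(y)$, along which $L_0=Mg\dot y+o(1)$. At $y=\rho/2$, halt $y$ and carry $\xi$ from $0$ to $-2\pi k$ at speed $\sqrt{2\max(F,4)/\mu}$. This takes time $O(A^{-1/2}\log A)$. It costs at most $|k|\Phi(2\pi)+o(1)$, because

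$$\sqrt{\max(F,4)}-\sqrt{(F-4)_+}\le4/\sqrt{\max(F,4)}.$$

Then resume $\dot y=g(y)$. This proves (13).

A tight path thus has action $O(\lambda^{1/2})$. Since $U\ge\Lambda/2$, moving any $\alpha_i$ a fixed distance from zero costs at least a constant times $\lambda^{3/2}$. Hence $\alpha=o(1)$, and (9) applies. We combine (9) with the identity

$$\frac\mu2\dot\xi^2+F=\Big|\frac{d\Phi}{ds}\Big|+\min(F,4)+\frac\mu2\Big(|\dot\xi|-\frac{\Phi'}{\mu}\Big)^2 .$$

The function $\Phi$ is constant on each gate, so its variation along the path is at least $|k|\Phi(2\pi)$. Also $w\ge\eta$. Comparison with (13) shows that the duration is bounded, and that the variation of $\Phi$ is at most $|k|\Phi(2\pi)+O(1)$.

The increase of $\Phi$ over any interval of fixed length tends to infinity with $A$. Therefore $\xi$ is monotone up to $o(1)$, and it stays within $o(1)$ of the segment from $0$ to $-2\pi k$.

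Where $F<4$, we then have $\xi=-2\pi i+O(A^{-1/2})$ with $i$ between $0$ and $k$. There we set $\Delta=F+w_i-W$. Where $F\ge4$ we set $\Delta=1$. Since $W\le3$, in both cases

$$\min(F,4)+w\ge W+\Delta-o(1).$$

Finally, $\frac M2\dot y^2+W=Mg\dot y+\frac M2(\dot y-g)^2$. Adding these estimates and using (13) again gives

$$\int\Big[\frac M2(\dot y-g)^2+\frac\mu2\Big(|\dot\xi|-\frac{\Phi'}{\mu}\Big)^2+\Delta+\frac\Lambda2\Big]ds=o(1). \tag{14}$$

Every term is nonnegative. Statement (iii) follows because $\Delta\ge\min(F,1)$. The function $g$ is Lipschitz, so Gronwall's inequality completes (i).

For (ii), the path spends a time bounded below in $\rho/2-\frac34\iota\le y\le\rho/2-\frac14\iota$. There $\Delta$ is bounded away from zero unless $F<4$ and $i=0$. By (14), $\xi=o(1)$ at some such time, and by near monotonicity also at all earlier times. The argument beyond the midpoint is the same. ∎

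Lemma 2 has the following consequence for large $\lambda$.

$(*)$ *If tight paths for two successive moves meet at a point of their common gate, then together they pass through the interior of that gate.*

Indeed, by (i) they spend a time bounded below in $|y-y_*|<r/2$. By (ii), $\xi=\xi_*+o(1)$ during this time. By (iii), $F+\Lambda=o(1)$ at one such moment, and the path is then in the interior.

We now restore the fast angles and the remainder $f$. Constrained minimization of this kind goes back to Mather and Bessi [15], and it was applied to a lattice in [12]. The use of minimality to confine momenta for all time is in the spirit of Bernstein and Katok [16].

**Lemma 3.** *Fix $\eta,r,\lambda$ so that $(*)$ holds. There is a constant $R_0$ such that the following is true for all small $\gamma$. For any doubly infinite sequence of gates $G_\ell$ joined by moves, (7) has a solution with $\mathcal H=0$ and $|u|+|v|\le R_0$ whose $\psi$-component consists of tight paths from $G_\ell$ to $G_{\ell+1}$. If the moves repeat periodically, the corresponding solution of (1) can be chosen periodic.*

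*Proof.* Cut $f$ off smoothly outside $|u|+|v|\le R_0+1$, with $R_0$ to be found below. Its $C^2$ norm is then at most $\sigma=O(\gamma^{1/2})$. For small $\gamma$ the Hamiltonian is uniformly convex in the momenta, and its Legendre transform is

$$L=L_0(\psi,\dot\psi)+2\sum_m\mu_m(\dot\vartheta_m-\Omega_m)^2+\tilde f,\qquad|\tilde f|\le\sigma\le\eta/4 .$$

Minimize $\int L\,ds$ over paths in $\mathbb R^n\times\mathbb T^n$ with $\psi(s_\ell)\in G_\ell$ for $|\ell|\le\ell_0$. The increasing times $s_\ell$ and the angles $\vartheta$ are free. Since $L\ge\eta/4$ and the gates are compact and disjoint, Tonelli's theorem gives a minimizer [17]. Each piece solves the equations of motion, and it has $\mathcal H=0$ because its duration is free.

In the following estimates the constants do not depend on $\gamma$, $\ell_0$, the itinerary or the cutoff. Each piece has action at most $C$, since its ends can be joined in unit time with $\dot\psi$ and $\dot\vartheta-\Omega$ bounded. Its duration is therefore at most $C$, and $\int(|u|^2+|v|^2)\,ds\le C$ over the piece. The gates are separated, so the duration is also at least some $c>0$. Hamilton's equations give $|\dot u|+|\dot v|\le C$. These bounds imply $|u|+|v|\le R_0$ for a constant $R_0$, so the cutoff is never felt.

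Next we show tightness. Let $K=\lceil\sigma^{-1/2}\rceil$, and take a piece followed by at least $K$ others. Build a competitor in three steps:

1. Replace the $\psi$-component of this piece by a path that realizes $d$. Its duration is at most $C$.
2. Keep the $\psi$-components of the next $K$ pieces, shifted in time.
3. Across all $K+1$ pieces, join the original end values of $\vartheta$ at a constant velocity $\Omega+O(1/K)$. This is possible because $\vartheta$ lies on a torus and the total duration is at least $cK$.

The system is autonomous, so the rest of the path keeps its action. The new $\vartheta$ costs $O(1/K)$, whereas the old one cost a nonnegative amount. The contribution of $\tilde f$ changes by $O(\sigma K)$. Minimality shows that the original piece satisfies

$$\int L_0\,ds\le d+C/K+C\sigma K .$$

It is therefore tight for small $\gamma$.

There is no corner between two tight pieces. If $\psi(s_\ell)$ is interior to $G_\ell$, all small variations near $s_\ell$ are admissible. Otherwise $(*)$ supplies another time, strictly between $s_{\ell-1}$ and $s_{\ell+1}$, at which the path is in $G_\ell$. Using that time to meet the constraint again makes all small variations near $s_\ell$ admissible. In either case the equations of motion hold across $s_\ell$.

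Now let $\ell_0\to\infty$ with $s_0=0$. The initial data lie in a compact set, and the durations lie in $[c,C]$. A subsequence converges on bounded time intervals to the required solution. Tightness passes to the limit because $d$ is continuous.

Finally, a periodic sequence of moves translates $\psi$ by a vector in $2\pi\mathbb Q^n$ in each period. Repeat the period until this translation lies in $4\pi\mathbb Z^n$ and there are more than $K+1$ pieces. The same argument, applied to paths closed modulo this translation, gives a periodic solution of (1). ∎

*Proof of the theorem.* We choose $r<\varepsilon/2$ small, then $\eta$ small, then $\lambda$ large, and finally $\gamma$ small. Convert the itinerary into a sequence of moves and apply Lemma 3.

For all time, the modes $m\ne\pm1$ have relative amplitude $O(\lambda^{-1/2})$, and $P_1/J_1=O(\gamma^{1/2})$. The normal form transformation moves the state by a relative amount $O(\gamma)$. The state therefore lies within $o(1)\sqrt E$ of $\mathcal B(E,\tilde X)$, and $X=\tilde X+o(1)$. This proves (a).

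Let $t_\ell$ be the first time at which $y$ reaches its value at the $\ell$-th rest point. By Lemma 2 and (10) or (11), $X(t_\ell)=x_\ell+o(1)$. By Lemma 2(i) and (12), the slow time between successive such events is, up to $o(1)$,

$$\int_0^\rho\frac{dy}{g(y)}=\frac{\sqrt M}{2\pi}\log\frac1\eta+O(1)\qquad(\eta\to0).$$

The leading term is the same for every move. Physical time is slow time multiplied by a fixed constant and by $E^{-3/2}(1+O(E))$. This proves (b).

Only $O(1)$ of this slow time is spent with $y$ farther than $r$ from both rest values. At all other times, Lemma 2(ii) puts $X$ within $r+o(1)$ of $x_\ell$ or $x_{\ell+1}$.

For $N\ge9$, equation (10) and the near monotonicity of $\xi$ keep $X$ within $o(1)$ of the segment between these points. For $N=5$ or $7$, equation (11) gives the same conclusion for a step to the right. In a step to the left, up to $o(1)$, the position rises to $x_\ell+\rho/2$, falls to $x_{\ell+1}-\rho/2$, and rises again to $x_{\ell+1}$. Since $\rho<1$, this proves (c). ∎

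For $N\ge9$ the motion has the phase plane pictured in [3,4]. By (10), the pendulum angle is the breather position, and its potential has the period of the lattice. The second square in (14) says that each hop runs close to the separatrix of this pendulum, while the clock selects the moment of departure.

In summary, we have shown that hopping chaos is exact and can be permanent in every odd ring of five or more quadratic-quartic springs. Every admissible itinerary occurs at every sufficiently small energy. The threshold $E_0$ depends on $N$ and $\varepsilon$, and we have not estimated it. At these energies the breather is a single hump as wide as the ring, and its pinning is supplied by weak phonons through the coefficient (4). Whether the narrow breathers simulated in [4] at $E=10$ to $50$ can also hop forever remains open.
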